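\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\OR}{\textsf{OR}}
\newcommand{\AND}{\textsf{AND}}
\newcommand{\MAJ}{\textsf{MAJ}}
\newcommand{\DISJ}{\textsf{DISJ}}

\begin{document}

\title{Lower Bounds in the Coordinator Model, by Guessing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Phillips, Verbin and Zhang proved that $k$ players holding $n$-bit vectors need $\Omega(nk)$ bits of randomized communication to compute their coordinate-wise OR, AND or majority in the coordinator model. For OR and AND, their proof rests on Razborov's corruption lemma for set disjointness. We give a self-contained proof of their theorem, for the same distributions and error parameters, which uses neither a corruption lemma nor information theory.

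We show that the messages on any one channel let an observer guess nearly three quarters of a hidden random string. This forces the messages to be long. The tools are the rectangle property, one inequality between four numbers, and one application of Jensen's inequality. The argument also gives a short proof of the known $\Omega(nk)$ bound for $k$-player disjointness.
\end{abstract}

\section{Introduction}

In the \emph{coordinator model}, each of $k$ players holds a vector in $\{0,1\}^n$ and has a private channel to a coordinator, who holds no input and must report the answer. The cost of a protocol is the total number of bits sent. The problems $k$-\OR, $k$-\AND\ and $k$-\MAJ\ ask for the coordinate-wise OR, AND and majority of the vectors. Sending everything costs $nk$ bits, and the main result of Phillips, Verbin and Zhang is that this is optimal up to a constant factor.

\begin{theorem}[\cite{PVZ}]\label{thm:main}
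In the coordinator model, $D^{1/800}_{\mu'}(k\text{-}\OR)=\Omega(nk)$ for $n\ge 3200k$, and likewise for $k$-\AND\ on the complemented inputs. For odd $k$, $D^{1/6}_{\tau}(k\text{-}\MAJ)=\Omega(nk)$.
\end{theorem}

Here $D^\eps_\mu$ is distributional complexity, and $\mu'$ and $\tau$ are the distributions of~\cite{PVZ}, recalled in Section~\ref{sec:bitwise}. The hard part is OR. The original proof reduces it to two-party set disjointness and then imports Razborov's lemma~\cite{Raz}. We prove the whole theorem from scratch.

\subsection{Warm-Up}

The idea is easiest to see for protocols that never err. Suppose Alice and Bob hold $x,y\in\{0,1\}^m$ and run a deterministic protocol that ends by announcing whether $x$ and $y$ have a common $1$. Choose a uniform string $z\in\{0,1\}^m$, and give each coordinate $j$ a random \emph{owner}, Alice or Bob. The owner receives $z_j$ in that coordinate and the other party receives $0$. An observer, who knows the owners, reads the transcript. He guesses $z_j=0$ if what he knows rules out $z_j=1$, and he guesses $z_j=1$ otherwise.

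If $z_j=1$, he is right. Suppose $z_j=0$, and fix the bits and owners of the other coordinates. Both parties hold $0$ at $j$, so the transcript does not depend on who owns $j$. This transcript cannot be consistent both with ``Alice owns $j$ and $z_j=1$'' and with ``Bob owns $j$ and $z_j=1$''. If it were, Alice's input from the first scenario and Bob's from the second would intersect, and yet produce a transcript that says they do not. So the observer is right for at least one of the two equally likely owners.

He therefore guesses each bit with probability at least $3/4$. A fixed guess is exponentially unlikely to do nearly that well on the whole string, so there must be exponentially many transcripts.

\subsubsection{Discussion}

To allow errors, we let the observer guess the more likely value of each bit. His failure probability then grows by at most a linear function of the protocol's error (Lemma~\ref{lem:two}). The resulting lower bound is a linear inequality between expected cost and error. It can be averaged over coins and summed over the $k$ channels, so we never truncate a protocol or discard bad rectangles or bad coordinates.

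\subsection{Previous Work and Related Techniques}

The linear lower bound for two-party disjointness is due to Kalyanasundaram and Schnitger~\cite{KS}, who used Kolmogorov complexity. Razborov~\cite{Raz} reproved it by corruption, and Bar-Yossef, Jayram, Kumar and Sivakumar~\cite{BJKS} by information complexity. From these last two proofs we take the device of conditioning on a random partition to make the inputs independent, and then comparing the four settings of one coordinate. The distribution in the warm-up is the one in~\cite{BJKS}.

Kamath, Price and Woodruff~\cite{KPW} analyze a single coordinate in total variation distance, by showing that the players seldom need to look at their bits. Our inequality~\eqref{eq:four} can be read as the two-player case of that idea. They combine the coordinates through information cost and a direct-sum theorem. Short counting arguments are known for error-free rectangles~\cite{KW,YZ}, but the extension to randomized protocols in~\cite{YZ} uses entropy. Our Lemma~\ref{lem:guess} is a crude form of Shannon's rate-distortion bound~\cite{Sha}.

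We pass from two parties to $k$ by the \emph{symmetrization} of~\cite{PVZ}: Alice plays one player, Bob plays everyone else, and the players' inputs are conditionally independent copies of one another. Woodruff and Zhang~\cite{WZ} refined this technique, again on top of the two-party disjointness bound. Another route to a worst-case bound for OR is the $\Omega(nk)$ bound for $k$-player disjointness of Braverman, Ellen, Oshman, Pitassi and Vaikuntanathan~\cite{BEOPV}, extended to all $k\ge2$ by Chattopadhyay and Mukhopadhyay~\cite{CM}. That route develops information complexity for the coordinator model.

Our contribution is the reduction to guessing, which we have not seen elsewhere, and the proofs it yields.

\subsection{Our Results and Paper Outline}

Section~\ref{sec:pre} proves two lemmas. Section~\ref{sec:bitwise} deduces Theorem~\ref{thm:main}, as Theorems~\ref{thm:or} and~\ref{thm:maj}. It also gives a worst-case bound for OR that holds for all $n$ and $k$, even if each output bit only has to be correct with probability $2/3$. Section~\ref{sec:disj}, which is not needed for Theorem~\ref{thm:main}, treats $k$-player disjointness. No proof relies on a cited result.

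\section{Preliminaries}\label{sec:pre}

We write $[n]=\{1,\dots,n\}$ and identify sets with bit vectors. The Hamming distance is $d(\cdot,\cdot)$, and $x_{-j}$ is $x$ without its $j$th coordinate.

\paragraph{Protocols.}
We use the usual formalization of the model~\cite{BEOPV}, with public coins. Messages on a channel alternate and are self-delimiting, and their concatenation is the \emph{transcript} of that channel. A player acts only on his input, the coins and his own channel. The coordinator reports the answer, as in the proof of~\cite{PVZ}. (If a designated player does so, the proofs in Section~\ref{sec:bitwise} apply to the other $k-1$ channels.) A two-party protocol is a single such channel, with Bob reporting the answer. The quantity $D^\eps_\mu(f)$ is the least worst-case cost of a deterministic protocol for $f$ with error at most $\eps$ under $\mu$. We bound expected cost and allow coins, which is stronger.

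\paragraph{Rectangles.}
Fix the coins, and suppose two inputs give the same transcript on channel $i$. Copying player $i$'s vector from the first input into the second changes no message of the second run, by induction on the messages. Hence the inputs with a given two-party transcript $t$ form a product $A_t\times B_t$. Likewise, the inputs with given transcripts on all $k$ channels form a product of $k$ sets.

\subsection{Two-Party Lower Bounds}

The first lemma says that a short hint does not help much in guessing a random string.

\begin{lemma}\label{lem:guess}
Let $z$ be uniform in $\{0,1\}^m$, let $T$ be a binary string determined by $z$, and let $g$ map binary strings to $\{0,1\}^m$. Then
\[
8\,\E|T|+\E\, d(z,g(T))\ \ge\ 2m/5 .
\]
\end{lemma}

\begin{proof}
We may assume $m\ge1$. For a fixed string $t$ we have $\E\,2^{-d(z,g(t))}=(3/4)^m$. Also $\sum_t2^{-8|t|}=128/127$, where $t$ ranges over all binary strings. By Jensen's inequality,
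\[
2^{-8\E|T|-\E d(z,g(T))}
\le \E\big[2^{-8|T|-d(z,g(T))}\big]
\le \sum_t 2^{-8|t|}\,\E\,2^{-d(z,g(t))}
=\frac{128}{127}\Big(\frac34\Big)^m .
\]
This is at most $2^{-2m/5}$, because $(96/127)^5<1/4$.
\end{proof}

Let $\nu$ be the distribution from the warm-up. That is, choose $s\in\{\text{Alice},\text{Bob}\}^m$ and $z\in\{0,1\}^m$ uniformly and independently, and put
\[
(x_j,y_j)=\begin{cases}(z_j,0)&\text{if } s_j=\text{Alice},\\ (0,z_j)&\text{if } s_j=\text{Bob}.\end{cases}
\]
For $u\in\{0,1\}$, let $\nu_j^u$ be obtained by sampling from $\nu$ and then overwriting $(x_j,y_j)$ with $(u,1)$. Bob outputs a vector $w\in\{0,1\}^m$, and his aim under $\nu_j^u$ is to have $w_j=u$. His error at $j$ is
\[
e_j=\Pr_{\nu_j^0}[w_j=1]+\Pr_{\nu_j^1}[w_j=0].
\]

\begin{lemma}\label{lem:two}
For every randomized two-party protocol, the transcript $T$ satisfies
\[
\E_\nu|T|\ \ge\ \frac1{32}\sum_{j=1}^m\Big(\frac35-e_j\Big).
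\]
\end{lemma}

\begin{proof}
Both sides are averages over the coins, so we may fix the coins. Run the protocol on $\nu$, and let an observer who sees $s$ and $T$ guess a most likely value of each $z_j$. We claim that he is wrong about $z_j$ with probability at most $(1+e_j)/4$. This suffices: applying Lemma~\ref{lem:guess} for each $s$ and averaging gives $8\,\E_\nu|T|\ge 2m/5-\sum_j(1+e_j)/4$.

Fix $j$ and condition on $s_{-j}$. Then $x_{-j}$ and $y_{-j}$ are independent. For a transcript $t$ and bits $u,v$ inserted at position $j$, put
\[
a_u=\Pr[(x_{-j},u)\in A_t],\qquad b_v=\Pr[(y_{-j},v)\in B_t],\qquad
a=\min(a_0,a_1),\qquad b=\min(b_0,b_1).
\]
When coordinate $j$ is set to $(u,v)$, the transcript $t$ has probability $a_ub_v$. Thus the observer compares $a_0b_0$ with $a_1b_0$ if Alice owns $j$, and with $a_0b_1$ if Bob does. The four values of $(s_j,z_j)$ are equally likely, so he errs with probability $\frac14\sum_t(ab_0+a_0b)$. Since $(a_0-a)(b_0-b)\ge0$,
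\begin{equation}\label{eq:four}
ab_0+a_0b\ \le\ a_0b_0+ab .
\end{equation}
We have $\sum_ta_0b_0=1$. For the last term, write $b_1=b'+b''$, where $b'$ comes from the inputs on which Bob outputs $w_j=1$ after seeing $t$, and $b''$ from those on which he outputs $w_j=0$. Then
\[
\sum_t ab\ \le\ \sum_t(a_0b'+a_1b'')
\ =\ \Pr_{\nu_j^0}[w_j=1\mid s_{-j}]+\Pr_{\nu_j^1}[w_j=0\mid s_{-j}].
\]
Averaging over $s_{-j}$ proves the claim.
\end{proof}

\section{Bit-wise Problems}\label{sec:bitwise}

Below, $C_i$ is the expected length of the transcript of channel $i$ under the input distribution being discussed. The expected cost of the protocol is $\sum_iC_i$.

\subsection{Multiparty AND/OR}

Complementing all input and output bits exchanges AND and OR, so we treat only OR.

\subsubsection{Idea: the Worst-Case Bound}

Bob will give all of his players a $0$ wherever $y$ has a $1$. In such a coordinate the OR equals Alice's bit, which is the bit Lemma~\ref{lem:two} asks him to find. For worst-case error nothing more is needed.

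\begin{theorem}\label{thm:worst}
Let $n,k\ge1$. If a protocol for $k$-\OR\ gets each output bit right with probability at least $2/3$ on every input, then its cost is at least $nk/1200$.
\end{theorem}

\begin{proof}
Run the protocol three times and take coordinate-wise majorities. Each bit is now wrong with probability at most $7/27$. Take $m=n$, draw $y$ as in $\nu$, and draw the $k$ inputs independently from the conditional distribution of $x$ given $y$. All of them vanish wherever $y$ is $1$.

Fix $i$. On input $(x,y)$, Alice plays player $i$ with vector $x$. Bob draws the other inputs from $y$ as above, plays everyone else, and lets $w$ be the output. Then $\E_\nu|T|=C_i$. Under $\nu_j^u$ the $j$th bit of the OR is $u$, so $e_j\le14/27$. Lemma~\ref{lem:two} gives $C_i\ge n/400$. Sum over $i$ and divide by three.
\end{proof}

\subsubsection{The Proof for the Distribution $\mu'$}

Let $l$ be an integer with $n/4\le l\le n/3$; in~\cite{PVZ}, $l=(n+1)/4$. To sample from $\mu'$, choose a uniform $l$-subset $Y$ of $[n]$. Given $Y$, choose the inputs $I_1,\dots,I_k$ independently. With probability $3/4$, $I_i$ is a uniform $l$-set disjoint from $Y$. Otherwise it is a uniform $l$-set meeting $Y$ in exactly one element. We adapt the preceding proof by padding and randomly relabeling the sets.

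\paragraph{Reduction.}
Fix a protocol $P$ for $k$-\OR\ and a player $i$, and take $m=l$. With public coins, choose a uniform sequence of $3l$ distinct elements $p_j,q_j,r_j$ ($j\in[l]$) of $[n]$. Alice and Bob respectively form
\[
I_i=\{p_j:x_j=0\}\cup\{r_j:x_j=1\},\qquad
Y=\{q_j:y_j=0\}\cup\{r_j:y_j=1\}.
\]
Bob draws the other $k-1$ inputs from $Y$ as in $\mu'$. They run $P$, with Alice as player $i$ and Bob as everyone else. Bob lets $w_j$ be the output bit at position $r_j$.

\begin{lemma}\label{lem:red}
If $P$ has error at most $\eps$ under $\mu'$, then this two-party protocol has $\E_\nu|T|\le\frac43C_i$ and $e_j\le4\eps+k/n$ for every $j$.
\end{lemma}

\begin{proof}
Fix $x$ and $y$ with exactly $u\in\{0,1\}$ common ones. The distribution of $(I_i,Y)$ is invariant under permutations of $[n]$, so it is uniform on pairs of $l$-sets with $u$ common elements. Hence $P$ is run on $\mu'$ conditioned on $|I_i\cap Y|=u$. Under $\nu$ we always have $u=0$, an event of probability $3/4$ in $\mu'$. This gives the bound on the cost.

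Let $\eps_u$ be the error of $P$ conditioned on $|I_i\cap Y|=u$. Then $\frac34\eps_0+\frac14\eps_1\le\eps$, so $\eps_0+\eps_1\le4\eps$. Under $\nu_j^u$ there are exactly $u$ common ones, $r_j$ lies in $Y$, and player $i$'s bit at $r_j$ is $u$. Each other player holds $r_j$ with probability $1/(4l)\le1/n$, and this can change the OR only when $u=0$. Therefore $e_j\le\eps_0+\eps_1+k/n$.
\end{proof}

\begin{theorem}\label{thm:or}
Suppose $4\eps+k/n\le1/10$. Every protocol for $k$-\OR\ with error at most $\eps$ under $\mu'$ has $C_i\ge n/400$ for every $i$. In particular, $D^{1/800}_{\mu'}(k\text{-}\OR)\ge nk/400$ for $n\ge3200k$.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:two} and~\ref{lem:red} give $\frac43C_i\ge\frac l{32}\big(\frac35-\frac1{10}\big)\ge\frac n{256}$. Now sum over $i$.
\end{proof}

\subsection{Majority}

Let $k$ be odd, and view the input as a matrix with one row per player. Under $\tau$ the $n$ columns are independent, and each is uniform among the vectors with $(k-1)/2$ or $(k+1)/2$ ones. As in~\cite{PVZ}, we look at the columns where one player has the deciding vote. Lemma~\ref{lem:guess} then applies directly.

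\begin{theorem}\label{thm:maj}
Every protocol for $k$-\MAJ\ with error at most $1/6$ under $\tau$ has $C_i\ge n/240$ for every $i$. In particular, $D^{1/6}_\tau(k\text{-}\MAJ)\ge nk/240$.
\end{theorem}

\begin{proof}
Fix $i$, and call a column \emph{tied} if the other players' bits are evenly split. This happens exactly when player $i$ holds the majority value, which has probability $(k+1)/(2k)>1/2$.

Condition on the coins and on the other players' inputs, and let $m$ be the number of tied columns. Player $i$'s bits in the remaining columns are determined. His bits in the tied columns form a uniform string $z\in\{0,1\}^m$, which is also the correct output there. The transcript of channel $i$ is determined by $z$, and it determines the output. Apply Lemma~\ref{lem:guess} and average. Since $\E\,m\ge n/2$ and the expected number of wrong output bits is at most $n/6$, we get $8C_i+n/6\ge n/5$.
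\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Multiparty Disjointness}\label{sec:disj}

The problem $k$-\DISJ\ asks whether the $k$ sets have a common element. After complementing, it asks whether the OR is the all-ones vector. An $\Omega(nk)$ bound was conjectured in~\cite{PVZ} and proved in~\cite{BEOPV,CM}. We derive it from Lemma~\ref{lem:two} and a second use of~\eqref{eq:four}. The random holder for each column and the comparison of pairs of players follow~\cite{BEOPV}.

\begin{theorem}
A protocol for $k$-\DISJ\ with error at most $1/20$ on every input has cost at least $n(k-1)/640$. By repetition, error $1/3$ requires cost $\Omega(nk)$ for all $k\ge2$.
\end{theorem}

\begin{proof}
Draw $y$ and the $k$ inputs as in Theorem~\ref{thm:worst}. Independently for each column $j$, choose a uniform \emph{holder} $h_j\in[k]$ and set his bit in that column to $1$.

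Fix a column $j$ and players $i\ne i'$. Let $\omega$ consist of $y_{-j}$, $h_{-j}$ and the protocol's coins. Overwrite column $j$ by giving $u$ to player $i$, $v$ to player $i'$, and $0$ to the rest. Let $Q_{uv}(\pi)$ be the probability, given $\omega$, that the tuple of all $k$ transcripts is $\pi$. Define
\[
\theta_j(i,i')=\E_\omega\sum_\pi\min\big(Q_{01}(\pi),Q_{11}(\pi)\big).
\]
Given $\omega$ the inputs are independent, so $Q_{uv}(\pi)=a_ub_v$ for some nonnegative $a_0,a_1,b_0,b_1$. Inequality~\eqref{eq:four}, with the indices $0$ and $1$ exchanged, gives
\[
\min(Q_{01},Q_{11})+\min(Q_{10},Q_{11})\le Q_{11}+\min(Q_{00},Q_{11}).
\]
Every other column contains a $1$, so the cases $00$ and $11$ have different answers. The output is determined by $\omega$ and $\pi$, hence $\E_\omega\sum_\pi\min(Q_{00},Q_{11})\le2/20$. Thus
\begin{equation}\label{eq:pair}
\theta_j(i,i')+\theta_j(i',i)\le 11/10 .
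\end{equation}

Now fix $i$ and $h$, and consider a two-party protocol on the coordinates $J=\{j:h_j\ne i\}$. Alice plays player $i$, with $x$ on $J$ and ones elsewhere. Bob samples $y$ outside $J$, draws the other inputs from $y$ and $h$ as above, and plays everyone else. He knows $\pi$, and he knows $\omega$ for each $j\in J$. He lets $w_j$ be a value of $u$ maximizing $Q_{u1}(\pi)$, taking $i'=h_j$.

Under $\nu_j^u$, column $j$ gives $u$ to player $i$, $1$ to player $h_j$, and $0$ to the rest. So $e_j$ is the expectation of $\sum_\pi\min(Q_{01},Q_{11})$ given $h$. Averaging Lemma~\ref{lem:two} over $h$ yields
\[
32\,C_i\ \ge\ \sum_{j=1}^n\frac1k\sum_{i'\ne i}\Big(\frac35-\theta_j(i,i')\Big).
\]
Summing over $i$ and using~\eqref{eq:pair}, we get $32\sum_iC_i\ge n(k-1)\big(\frac35-\frac{11}{20}\big)=n(k-1)/20$.
\end{proof}

\section{Concluding Remarks}

\subsection{A Brief Comparison to Earlier Proofs}

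Written out in full, the proof for OR in~\cite{PVZ} consists of Razborov's lemma with its entropy estimate, a protocol-tree argument that turns the lemma into a bound on expected cost, and symmetrization. We keep symmetrization and replace the other two parts by Lemmas~\ref{lem:guess} and~\ref{lem:two}.

The shortest alternative we know how to assemble from the literature uses~\cite{BJKS} in place of Razborov's lemma. It needs conditional mutual information, a direct-sum theorem, an inequality relating information to a statistical distance, and a cut-and-paste argument for that distance. Working in total variation as in~\cite{KPW} changes only the last two steps. In our proof the coordinates are combined by counting wrong guesses, which is linearity of expectation. The chance of a wrong guess is compared with the protocol's error by~\eqref{eq:four}, so there is no information measure to convert.

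\subsection{Limitations and Future Directions}

We have not optimized the constants, and we have not revisited the secondary results of~\cite{PVZ} on the blackboard model, connectivity and direct sums. Our lemmas bound the length of a transcript, so they do not replace information complexity where a bound on the information revealed is the goal. It would be interesting to know whether guessing also gives a short proof for composed problems such as Tribes~\cite{CM}.

\end{document}
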